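\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Qla}{\overline{\mathbb{Q}}_\ell}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
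\DeclareMathOperator{\pr}{pr}

\title[Depth-zero special affinoids]{A short proof of Takaya's theorem on depth-zero special affinoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every basic unramified local Shimura variety at depth zero, Takaya found an affinoid that is stable under a parahoric subgroup of the inner form and reduces to a parabolic Deligne--Lusztig variety. We reprove this theorem without depth-zero integral models and without compactifications of reductive groups. The stability, the good reduction and the group actions on the reduction all follow from one congruence. We also deduce Takaya's theorem on the cohomology of local Shimura varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}

Yoshida \cite{Yos10} found a Deligne--Lusztig variety of $\GL_n$ in the reduction of the Lubin--Tate space of level one. This gave a local computation of the depth-zero supercuspidal part of its cohomology. Takaya \cite{Tak25} extended the construction to all basic unramified local Shimura varieties. He defines an affinoid in the coordinates of Ito's universal deformation \cite{Ito25}, computes its reduction, and proves that a parahoric subgroup of the inner form preserves it.

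The last step is the longest. It uses a formal model at depth zero, defined as a $v$-closure in a twisted toroidal compactification of a reductive group and representable by the criterion of \cite{Tak24}. An analysis of Cartan decompositions then shows that the affinoid is the generic fiber of an open part of this model \cite[Section 4]{Tak25}. The sequel \cite{Tak26} constructs stable balls and special affinoids in positive depth, and takes its depth-zero input from \cite{Tak25}. In this paper, we give a direct proof in which the auxiliary model does not appear.

\subsection{The special affinoid and its cohomology}

Let $(G,[b],\mu)$ be a basic local Shimura datum over a finite extension $F/\bb{Q}_p$ with uniformizer $\pi$ and residue field $k=\bb{F}_q$. Suppose that $G$ has a reductive model $\cl{G}$, with geometric special fiber $\msf{G}$, and put $\cl{G}(1)=\Ker(\cl{G}(O_F)\to\cl{G}(k))$. We write
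\[
\cl{M}_1=\cl{M}_{G,b,\mu,\cl{G}(1)}\longrightarrow\cl{M}_0=\cl{M}_{G,b,\mu,\cl{G}(O_F)}
\]
for the local Shimura varieties over $\breve{F}$ at these two levels. Take a representative $b=\mu(-\pi)w$ of length zero (Section \ref{ssec:data}). The tube in $\cl{M}_0$ over the point $[1]$ of the affine Deligne--Lusztig variety $X_\mu(b)$ is an open polydisc $\cl{D}$. Its coordinates $u_\alpha$ are indexed by the set $\Phi_{\mu<0}$ of roots with $\langle\alpha,\mu\rangle=-1$ (Section \ref{ssec:univ}).

Let $\lambda$ be the rational cocharacter with $\lambda-qw\sigma\lambda=\mu$, let $e$ be its denominator, and put $r_\alpha=\langle\alpha,qw\sigma\lambda\rangle$. Define
\[
\cl{U}(0)=\{\,|u_\alpha|\le|\pi|^{r_\alpha}\text{ for all }\alpha\in\Phi_{\mu<0}\,\}\subset\cl{D},
\qquad
\cl{W}(0)=\cl{U}(0)\times_{\cl{M}_0}\cl{M}_1 .
\]
Let $\msf{M}=\msf{G}^{\lambda=0}$, $\msf{N}=\msf{G}^{\lambda>0}$ and $\phi=\Ad(w)\circ\sigma$. The following is \cite[Theorem 1]{Tak25}, together with the description of the group actions given there.

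\begin{thmA}[Lemma \ref{lem:parahoric}, Corollary \ref{cor:stable} and Theorem \ref{thm:reduction}]\label{thmA}
The integer $e$ is prime to $p$, we have $0<r_\alpha<1$ for $\alpha\in\Phi_{\mu<0}$, and the following hold.
\begin{enumerate}
\item The stabilizer of $[1]$ in $G_b(F)$ is a parahoric subgroup $G_{b,\mfr{f}}$ with maximal reductive quotient $\msf{M}^\phi$. It preserves $\cl{U}(0)$ and $\cl{W}(0)$.
\item Over $\breve{F}_e=\breve{F}(\pi^{1/e})$, the affinoid $\cl{W}(0)$ has a smooth affine formal model whose special fiber is the parabolic Deligne--Lusztig variety
\[
\msf{W}(0)=\{\,h\msf{N}\in\msf{G}/\msf{N}\mid h^{-1}\sigma(h)\in\msf{N}w\sigma(\msf{N})\,\}.
\]
\item An element $(g_0,j)\in\cl{G}(k)\times G_{b,\mfr{f}}$ acts on $\msf{W}(0)$ by $h\msf{N}\mapsto g_0hm_j^{-1}\msf{N}$, where $m_j\in\msf{M}^\phi$ is the image of $j$.
\end{enumerate}
\end{thmA}

For completeness, we also derive the cohomological consequence \cite[Theorem 2]{Tak25}. Let $E$ be the reflex field, let $E_d/E$ be unramified of degree $d$, and let $H^r_c(G,b,\mu)$ be the middle cohomology of the tower. The pair $(\msf{M},\phi)$ lifts to a twisted Levi subgroup $M$ of both $G$ and $G_b$. A depth-zero unramified elliptic regular pair $(S,\theta)$ with $S\subset M$ gives supercuspidal representations $\pi_{(S,\theta)}$ of $G(F)$ and $\rho_{(S,\theta)}$ of $G_b(F)$ with a common central character $\chi$ (Section \ref{ssec:reps}).

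\begin{thmA}[Theorem \ref{thm:coh} and Proposition \ref{prop:split}]\label{thmB}
There are an integer $d\ge1$ and a tame character $\xi$ of $W_{E_d}$ such that
\[
\pi_{(S,\theta)}\boxtimes\rho_{(S,\theta)}^\vee\boxtimes\Ind_{W_{E_d}}^{W_E}\xi\ \subset\ H^r_c(G,b,\mu)_{\chi\boxtimes\chi^{-1}},
\]
where the subscript denotes coinvariants for the two centers. If $G$ is split, then $d$ is the order of $w$ in the Weyl group, and $\xi$ is given by \eqref{eq:xiI} and \eqref{eq:xiF}.
\end{thmA}

\subsection{The method}

On a perfectoid test object, choose tilts $\pi^\flat,u_\alpha^\flat$ of $\pi,u_\alpha$. A level structure is then a point $g$ of $\msf{G}$, and $\cl{W}(0)$ is the locus where $h=g^{-1}(\pi^\flat)^\lambda$ is integral. Acting by $j\in G_{b,\mfr{f}}$ and changing the tilts replaces $g$ by $\gamma g$. Because the universal deformation is a crystal, $\gamma$ is congruent to $j$ modulo any common divisor of $\pi^\flat$ and the $u_\alpha^\flat$. The new observation is that this congruence survives conjugation by $(\pi^\flat)^\lambda$, since
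\[
|\langle\beta,\lambda\rangle|<\frac1q\le1-\frac1q<r_\alpha
\qquad\text{for all roots $\beta$ and all $\alpha\in\Phi_{\mu<0}$}.
\]
These inequalities hold because $-q\lambda$ is a weighted average of the $b\sigma$-orbit of a vertex of the base alcove. It follows that $h$ stays integral and that its reduction is multiplied by $m_j^{-1}$. This proves the stability and computes the action. The case $j=1$ shows that the reduction of $h$ is canonical, which gives the good reduction.

Several ingredients are taken from \cite{Tak25}: the cocharacter $\lambda$, the radii and their bounds, the substitution $g\mapsto h$, the comparison with a lifted Lang torsor, and the congruence for $\gamma$, which is applied there with an unspecified modulus. We prove all of these below, and no result of \cite{Tak25} is used as an input. The deduction of Theorem \ref{thmB} follows the method of \cite{Mie16} and \cite[Sections 6 and 7]{Tak25}. The results of \cite{Tak25} on integral models have independent interest and are not reproved here.

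\subsection*{The structure of the paper}

Section \ref{sec:tube} recalls the coordinates on $\cl{D}$ and describes level structures. Section \ref{sec:lambda} proves the bound on $\lambda$ and draws its group-theoretic consequences. Theorem \ref{thmA} is proved in Section \ref{sec:affinoid}, and Theorem \ref{thmB} in Section \ref{sec:coh}.

\subsection*{Notation}

We write $\breve{F}$ for the completion of the maximal unramified extension of $F$, and $\ov{k}$ for its residue field. Sans-serif letters denote varieties over $\ov{k}$. The letter $\sigma$ denotes the $q$-Frobenius on $k$-algebras, on ramified Witt vectors $W_{O_F}(-)$, and on the points of $\cl{G}$ in such rings. For a cocharacter $\nu$ we put $a^\nu=\nu(a)$, so that $\sigma(a^\nu)=a^{q\sigma\nu}$ in characteristic $p$. If $\nu$ is a rational cocharacter, $\msf{G}^{\nu=0}$ is its centralizer, and $\msf{G}^{\nu>0}$ (resp.\ $\msf{G}^{\nu<0}$) is generated by the root groups with $\langle\alpha,\nu\rangle>0$ (resp.\ $<0$).

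Throughout, $(A,A^+)$ is a perfectoid Huber pair over $\breve{F}$, with tilt $(A^\flat,A^{\flat+})$. We use $a\mapsto a^\sharp$ to identify the $\ov{k}$-algebras $A^{\flat+}/A^{\flat\circ\circ}$ and $A^+/A^{\circ\circ}$. An element $a\in A^\flat$ lies in $A^{\flat+}$ if and only if $a^\sharp\in A^+$.

\section{Local Shimura varieties and level structures}\label{sec:tube}

In this section, we recall the objects that appear in Theorem \ref{thmA} and describe how the inner form acts on level structures.

\subsection{Length-zero data}\label{ssec:data}

Fix a Borel pair $\cl{T}\subset\cl{B}\subset\cl{G}$ over $O_F$. Let $\Phi$ be the set of roots over $O_{\breve{F}}$, and fix parametrizations $i_\alpha\colon\bb{G}_a\to\cl{G}_{O_{\breve{F}}}$ of the root groups. We identify the reduced apartment over $\breve{F}$ with $X_*(\msf{T})_{\bb{R}}$ modulo the central subspace. Its origin $o$ is the vertex of $\cl{G}$, and $\nu(\pi)$ acts as translation by $-\nu$. The base alcove is
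\[
\mfr{a}=\{\,x\mid-1<\langle\alpha,x\rangle<0\text{ for all }\alpha>0\,\}.
\]

We take the minuscule cocharacter $\mu$ to be dominant and use the sign convention $[b]\in B(G,\mu)$. The alcove $\mfr{a}+\mu$ has $o$ as a vertex, so it equals $w\mfr{a}$ for some $w\in N_{\cl{G}}(\cl{T})(O_{\breve{F}})$, unique up to $\cl{T}(O_{\breve{F}})$. Then $b=\mu(-\pi)w$ preserves $\mfr{a}$ and represents the basic class. We have $G_b(F)=\{j\in G(\breve{F})\mid b\sigma(j)b^{-1}=j\}$. The stabilizer of $[1]\in X_\mu(b)\subset G(\breve{F})/\cl{G}(O_{\breve{F}})$ in this group is
\[
J=G_b(F)\cap\cl{G}(O_{\breve{F}}).
\]
We write $\bar\jmath\in\msf{G}(\ov{k})$ for the reduction of $j\in J$.

\subsection{The universal deformation}\label{ssec:univ}

A point of $\cl{M}_0$ is a $\cl{G}$-shtuka together with a quasi-isogeny $\iota$ to the $G$-bundle defined by $b$, and $j\in G_b(F)$ replaces $\iota$ by $j\iota$ \cite[Lectures 23--25]{SW20}. Each closed point of $X_\mu(b)$ has a tube in $\cl{M}_0$. These tubes are disjoint open subspaces, and $G_b(F)$ permutes them compatibly with its action on $X_\mu(b)$.

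Let $R=O_{\breve{F}}[[u_\alpha\mid\alpha\in\Phi_{\mu<0}]]$, with maximal ideal $\mfr{m}$. A prismatic $(\cl{G},\mu)$-display over $R$ assigns to each bounded $O_F$-prism $(B,I)$ with a map $R\to B/I$ a $\cl{G}$-torsor over $B$ with a Frobenius of type $\mu$, compatibly with base change. We use the following prisms over $R$.
\begin{itemize}
\item The prism $(\mfr{S},(\pi-t))$, where $\mfr{S}=R[[t]]$ and the Frobenius raises $t$ and the $u_\alpha$ to their $q$-th powers.
\item Its quotient $(O_{\breve{F}},(\pi))$ by $t$ and the $u_\alpha$, which we call the base prism.
\item The perfect prism $W_{O_F}(A^{\flat+})$, for a continuous $O_{\breve{F}}$-algebra map $x\colon R\to A^+$.
\item Its quotient $W_{O_F}(A^{\flat+})/[a]$, for a pseudo-uniformizer $a\in A^{\flat+}$ with $x(\mfr{m})\subset a^\sharp A^+$. This prism receives a map from the base prism, because $R\to A^+/a^\sharp$ factors through $\ov{k}$.
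\end{itemize}
The coordinates in Theorem \ref{thmA} are defined by the following result. See \cite{Bar22} for an earlier version under a nilpotence condition.

\begin{thm}[{Ito \cite[Theorem 4.4.2 and its proof, Proposition 5.2.6, Theorem 5.3.5]{Ito25}}]\label{thm:Ito}
There is a prismatic $(\cl{G},\mu)$-display $\mfr{Q}$ over $R$ with the following properties.
\begin{enumerate}
\item Its value on $\mfr{S}$ is the trivial torsor with Frobenius $X\sigma$, where
\[
X=\mu(t-\pi)\prod_{\alpha\in\Phi_{\mu<0}}i_\alpha(u_\alpha)\,w .
\]
In particular, its value on the base prism is $(\cl{G},b\sigma)$.
\item It is universal among the deformations of $(\cl{G},b\sigma)$ over complete regular local $O_{\breve{F}}$-algebras with residue field $\ov{k}$.
\item For $x$ and $a$ as above, let $\mfr{Q}_x$ be its value on $W_{O_F}(A^{\flat+})$. Let $\epsilon_x$ be the isomorphism from $\mfr{Q}_x$ to $(\cl{G},b\sigma)$ modulo $[a]$ given by the map from the base prism. Then $\epsilon_x$ lifts uniquely to a Frobenius-equivariant isomorphism $\iota_x$ over $\cl{Y}_{[s,\infty]}$ for $s\gg0$. The map $x\mapsto(\mfr{Q}_x,\iota_x)$ identifies $\cl{D}=\Spf(R)_\eta$ with the tube over $[1]$.
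\end{enumerate}
\end{thm}

\subsection{Level structures and the inner action}

\begin{defi}
A \emph{chart} of $x\in\cl{D}(A,A^+)$ is a choice of $\pi^\flat,u_\alpha^\flat\in A^{\flat+}$ with $(\pi^\flat)^\sharp=\pi$ and $(u_\alpha^\flat)^\sharp=x(u_\alpha)$.
\end{defi}

A chart gives a map of prisms $\mfr{S}\to W_{O_F}(A^{\flat+})$ with $t\mapsto[\pi^\flat]$ and $u_\alpha\mapsto[u_\alpha^\flat]$, and hence a trivialization of $\mfr{Q}_x$.

\begin{lem}\label{lem:level}
Given a chart of $x$, the lifts of $x$ to $\cl{M}_1$ correspond to the solutions $g\in\msf{G}(A^\flat)$ of
\begin{equation}\label{eq:level}
g\sigma(g)^{-1}=\mu(\pi^\flat)\prod_{\alpha\in\Phi_{\mu<0}}i_\alpha(u_\alpha^\flat)\,w .
\end{equation}
The left action of $g_0\in\cl{G}(k)$ is $g\mapsto gg_0^{-1}$.
\end{lem}

\begin{proof}
The tower over $\cl{M}_0$ is the pro-\'etale $\cl{G}(O_F)$-torsor of Frobenius-invariant sections of the shtuka near the locus $\pi=0$ \cite[Proposition 22.6.1, Section 23.3]{SW20}. The right side of \eqref{eq:level} is $X$ modulo $\pi$. Restriction to $\pi=0$ therefore maps the fiber of $\cl{M}_1$ over $x$ to the sheaf of solutions of \eqref{eq:level}. By Lang's theorem this is a map of $\cl{G}(k)$-torsors, so it is an isomorphism.
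\end{proof}

\begin{lem}\label{lem:rigid}
Let $y\in\cl{M}_1(A,A^+)$ lie over $x\in\cl{D}(A,A^+)$, let $a\in A^{\flat+}$ be a pseudo-uniformizer with $x(\mfr{m})\subset a^\sharp A^+$, and let $j\in J$. Let $g$ and $g'$ describe $y$ and $jy$ in arbitrary charts of $x$ and $jx$. Then
\[
g'=\gamma g\quad\text{for some }\gamma\in\msf{G}(A^{\flat+})\text{ with }\gamma\equiv\bar\jmath\pmod a .
\]
\end{lem}

\begin{proof}
The element $j$ is an automorphism of $(\cl{G},b\sigma)$. By universality, there are a local endomorphism $j^*$ of $R$ and an isomorphism from $\mfr{Q}$ to its base change along $j^*$ that equals $j$ on the base prism. Put $x'=x\circ j^*$. Since $j^*$ is local, $x'(\mfr{m})\subset a^\sharp A^+$. Evaluating the isomorphism at $x$ gives $\tilde\gamma\colon\mfr{Q}_x\to\mfr{Q}_{x'}$ with $\epsilon_{x'}\tilde\gamma=j\epsilon_x$. The uniqueness in Theorem \ref{thm:Ito}(3) gives $\iota_{x'}\tilde\gamma=j\iota_x$. Hence $x'=jx$, and $\tilde\gamma$ carries the level structure of $y$ to that of $jy$.

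Both charts send $t$ and the $u_\alpha$ to multiples of $[a]$, so modulo $[a]$ they factor through the base prism. In other words, the two trivializations lift $\epsilon_x$ and $\epsilon_{x'}$. In these trivializations $\tilde\gamma$ is an element of $\cl{G}(W_{O_F}(A^{\flat+}))$ congruent to $j$ modulo $[a]$. We take $\gamma$ to be its reduction modulo $\pi$.
\end{proof}

\section{The rational cocharacter}\label{sec:lambda}

In this section, we bound $\lambda$ and use the bound to describe $J$ and $\msf{W}(0)$.

\subsection{A weighted average}

Let $\tau=w\sigma$ act on $X_*(\msf{T})$, with finite order $n_0$. The unique solution of $\lambda-q\tau\lambda=\mu$ is
\[
\lambda=-\sum_{n\ge1}q^{-n}\tau^{-n}\mu .
\]
Since $(q^{n_0}-1)\lambda$ is integral, the least $e\ge1$ with $e\lambda\in X_*(\msf{T})$ is prime to $p$.

\begin{lem}\label{lem:average}
The orbit $(b\sigma)^{\bb{Z}}o$ is a set of vertices of $\mfr{a}$. In the reduced apartment, $-q\lambda$ is a convex combination of all of its points with positive coefficients. Moreover,
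\[
|\langle\alpha,\lambda\rangle|<1/q\qquad(\alpha\in\Phi).
\]
\end{lem}

\begin{proof}
The map $b\sigma\colon x\mapsto\tau x-\mu$ permutes the vertices of $\mfr{a}$. So
$x_i=(b\sigma)^{-i}o=\tau^{-1}\mu+\dots+\tau^{-i}\mu$
is a periodic sequence of vertices. Exchanging the order of summation gives
\[
\sum_{i\ge1}(q-1)q^{-i}x_i=\sum_{n\ge1}q^{1-n}\tau^{-n}\mu=-q\lambda,
\]
and the coefficients on the left add up to $1$. We have $|\langle\alpha,x_i\rangle|\le1$ for all $i$, and $x_i=o$ for some $i\ge1$. Hence $|\langle\alpha,q\lambda\rangle|<1$.
\end{proof}

\begin{exa}
In the Lubin--Tate case, $G=\GL_n$, $\mu=(-1,0,\dots,0)$ and $\lambda=(1,q,\dots,q^{n-1})/(q^n-1)$. The largest value of a root on $\lambda$ is $(q^{n-1}-1)/(q^n-1)$, which tends to $1/q$ as $n$ grows.
\end{exa}

Put $r_\alpha=\langle\alpha,q\tau\lambda\rangle$ for every $\alpha\in\Phi$. Besides $\msf{M}$ and $\msf{N}$, we use the groups
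\[
\ov{\msf{N}}=\msf{G}^{\lambda<0},\qquad\msf{U}=\msf{G}^{\mu<0},\qquad\msf{N}_0=\msf{N}\cap\msf{G}^{\mu=0}.
\]

\begin{cor}\label{cor:roots}
We have $1-1/q<r_\alpha<1$ for $\alpha\in\Phi_{\mu<0}$. The group $\msf{M}$ centralizes $\mu$ and is stable under $\phi$. Moreover, $\msf{U}\subset\ov{\msf{N}}$ and $\phi(\msf{N})=\msf{N}_0\ltimes\msf{U}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:average}, both terms on the left of $\langle\alpha,\lambda\rangle-r_\alpha=\langle\alpha,\mu\rangle$ have absolute value less than $1$. Therefore
\[
\begin{cases}
r_\alpha<0<\langle\alpha,\lambda\rangle&\text{if }\langle\alpha,\mu\rangle=1,\\
r_\alpha=\langle\alpha,\lambda\rangle&\text{if }\langle\alpha,\mu\rangle=0,\\
\langle\alpha,\lambda\rangle<0<r_\alpha&\text{if }\langle\alpha,\mu\rangle=-1.
\end{cases}
\]
In the last case $r_\alpha=1+\langle\alpha,\lambda\rangle>1-1/q$. The endomorphism $\phi$ maps the root group of $\alpha$ onto that of $\tau\alpha$, and $r_{\tau\alpha}=q\langle\alpha,\lambda\rangle$. So the roots of $\phi(\msf{M})$ are those with $r_\alpha=0$, and the roots of $\phi(\msf{N})$ are those with $r_\alpha>0$. The assertions about the groups now follow by comparing roots in the three cases.
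\end{proof}

\subsection{The stabilizer of the base point}

Let $\mfr{f}$ be the facet containing $-q\lambda$. By Lemma \ref{lem:average}, it is the smallest facet whose closure contains $(b\sigma)^{\bb{Z}}o$. In particular, it is stable under $b\sigma$ and defines a parahoric subgroup $G_{b,\mfr{f}}\subset G_b(F)$.

\begin{lem}\label{lem:parahoric}
We have $J=G_{b,\mfr{f}}$. Each $j\in J$ satisfies $\bar\jmath\in m_j\ov{\msf{N}}(\ov{k})$ for a unique $m_j\in\msf{M}^\phi$, and $j\mapsto m_j$ is the projection onto the maximal reductive quotient.
\end{lem}

\begin{proof}
Let $K\subset G(\breve{F})$ be the parahoric subgroup of $\mfr{f}$. Since $o$ lies in the closure of $\mfr{f}$, the group $K$ is the stabilizer of $-q\lambda$ in $\cl{G}(O_{\breve{F}})$. It is also the preimage of the parabolic subgroup $\msf{M}\ov{\msf{N}}$, whose roots are those that are nonnegative on $\mfr{f}$, and its reductive quotient is $\msf{M}$ (see \cite[Theorem 8.4.19]{KP23}).

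An element of $J$ fixes $o$ and commutes with $b\sigma$. So it fixes the orbit of $o$ and its convex hull, which contains $-q\lambda$. Thus $J=K\cap G_b(F)=G_{b,\mfr{f}}$. On the centralizer of $\lambda$ in $\cl{G}_{O_{\breve{F}}}$ we have $\Ad(b)\sigma=\Ad(w)\sigma$, since $\mu$ is central there. Hence the Frobenius of $G_b$ induces $\phi$ on $\msf{M}$.
\end{proof}

\subsection{The Deligne--Lusztig variety as a Lang torsor}

Choose $p_w\in\cl{G}(O_{\breve{F}})$ with $p_w^{-1}\sigma(p_w)=w$. Then $\Ad(p_w)$ identifies $(\msf{G},\phi)$ with $(\msf{G},\sigma)$. Left translation by $p_w^{-1}$ identifies $\msf{W}(0)$ with $\{y\msf{N}\mid y^{-1}\phi(y)\in\msf{N}\phi(\msf{N})\}$, the variety that defines Lusztig induction from $\msf{M}^\phi$ to $\msf{G}^\phi\cong\cl{G}(k)$.

The Lang map $L(h)=h^{-1}\sigma(h)w^{-1}$ is a finite \'etale $\cl{G}(k)$-torsor $\msf{G}\to\msf{G}$, and $L(hn)=n^{-1}L(h)\phi(n)$. Hence $\msf{Y}=L^{-1}(\msf{U})$ is smooth and affine of dimension $r=|\Phi_{\mu<0}|$, and $\cl{G}(k)\times\msf{M}^\phi$ acts on it by $h\mapsto g_0hm^{-1}$. The next statement is a variant of Steinberg's cross-section (cf.\ \cite{HL12}). As in \cite[Section 3.1]{Tak25}, it rests on a nilpotent endomorphism.

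\begin{prop}\label{prop:DL}
The map $h\mapsto h\msf{N}$ is an equivariant isomorphism $\msf{Y}\cong\msf{W}(0)$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:roots}, $\msf{N}\phi(\msf{N})=\msf{N}\msf{U}\cong\msf{N}\times\msf{U}$, and so $\msf{W}(0)=L^{-1}(\msf{N}\msf{U})/\msf{N}$. It suffices to show that
\begin{equation}\label{eq:cross}
\msf{N}\times\msf{U}\to\msf{N}\msf{U},\qquad(n,u)\mapsto n^{-1}u\phi(n)
\end{equation}
is an isomorphism, since its pullback along $L$ is the multiplication map $\msf{Y}\times\msf{N}\to L^{-1}(\msf{N}\msf{U})$.

Write $\phi(n)=\psi(n)\psi'(n)$ with $\psi(n)\in\msf{N}_0$ and $\psi'(n)\in\msf{U}$. Then $\psi$ is an endomorphism of the group $\msf{N}$. It kills the root group of $\alpha$ unless $\langle\tau\alpha,\mu\rangle=0$. In that case it maps it to the root group of $\tau\alpha$, and $\langle\tau\alpha,\lambda\rangle=r_{\tau\alpha}=q\langle\alpha,\lambda\rangle$. As $\Phi$ is finite, some power $\psi^s$ is trivial. Therefore $n\mapsto n^{-1}\psi(n)$ is an automorphism of the variety $\msf{N}$, with inverse $y\mapsto(y\psi(y)\cdots\psi^{s-1}(y))^{-1}$. Finally,
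\[
n^{-1}u\phi(n)=\bigl(n^{-1}\psi(n)\bigr)\cdot\bigl(\psi(n)^{-1}u\psi(n)\psi'(n)\bigr)\in\msf{N}\cdot\msf{U}.
\]
Solving for $n$ from the first factor, and then for $u$ from the second, inverts \eqref{eq:cross}.
\end{proof}

\section{Stability and reduction of the special affinoid}\label{sec:affinoid}

In this section, we prove Theorem \ref{thmA}.

\subsection{An integrality criterion}

A subscript $e$ denotes base change to $\breve{F}_e$. Thus an $(A,A^+)$-point $y$ of $\cl{M}_{1,e}$ is a point of $\cl{M}_1$ together with an $e$-th root of $\pi$ in $A$. Suppose that $y$ lies over $x\in\cl{D}(A,A^+)$. By a chart of $y$ we mean a chart of $x$ together with $\varpi\in A^{\flat+}$ such that $\varpi^e=\pi^\flat$ and $\varpi^\sharp$ is the given root. Charts exist $v$-locally, because the perfectoid unit polydisc over $\bb{C}_p$ is a $v$-cover of the closed unit polydisc over $\breve{F}_e$. Given a chart, let $g$ be as in Lemma \ref{lem:level} and put
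\[
h=g^{-1}\varpi^{e\lambda}\in\msf{G}(A^\flat).
\]

\begin{lem}\label{lem:integral}
We have
\begin{equation}\label{eq:h}
L(h)=\prod_{\alpha\in\Phi_{\mu<0}}i_\alpha(\varpi^{-er_\alpha}u_\alpha^\flat).
\end{equation}
The point $y$ lies in $\cl{W}(0)_e$ if and only if $h\in\msf{G}(A^{\flat+})$.
\end{lem}

\begin{proof}
By \eqref{eq:level},
\[
L(h)=\varpi^{-e\lambda}\,g\sigma(g)^{-1}\,\sigma(\varpi^{e\lambda})w^{-1}
=\varpi^{e(\mu-\lambda)}\prod_\alpha i_\alpha(u_\alpha^\flat)\,\varpi^{eq\tau\lambda}.
\]
This is \eqref{eq:h}, since $\mu-\lambda=-q\tau\lambda$. So $y$ lies in $\cl{W}(0)_e$ exactly when $L(h)\in\msf{G}(A^{\flat+})$. This is equivalent to $h\in\msf{G}(A^{\flat+})$, because $L$ is finite and $A^{\flat+}$ is integrally closed in $A^\flat$.
\end{proof}

\subsection{The main congruence}

For $\omega$ in the inertia group $I_F$, put $\zeta_\omega=\omega(\pi^{1/e})/\pi^{1/e}$. We use the same letter for its image in $\ov{k}$. The left action of $\omega$ on $\cl{M}_{1,e}$ multiplies the chosen root of $\pi$ by $\zeta_\omega^{-1}$. The element $\zeta_\omega^{e\lambda}$ is central in $\msf{M}$, and it is fixed by $\phi$ because $\zeta_\omega^{e\mu}=1$.

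\begin{prop}\label{prop:key}
Let $y\in\cl{W}(0)_e(A,A^+)$, $j\in J$ and $\omega\in I_F$. Let $h$ and $h'$ be attached to $y$ and $\omega jy$ in arbitrary charts. Then $h'\in\msf{G}(A^{\flat+})$ and
\[
h'\equiv h\,m_j^{-1}\zeta_\omega^{-e\lambda}\pmod{A^{\flat\circ\circ}}.
\]
\end{prop}

\begin{proof}
Let $\varpi$ and $\varpi'$ belong to the two charts, and put $a=\varpi^{e/q}$. By Corollary \ref{cor:roots}, $r_\alpha>1-1/q\ge1/q$ for $\alpha\in\Phi_{\mu<0}$. So $a^\sharp$ divides $\pi$ and all the coordinates $u_\alpha$ of $y$. Lemma \ref{lem:rigid} gives $g'=\gamma g$ with $\gamma\equiv\bar\jmath\pmod a$, and hence
\begin{equation}\label{eq:transform}
h'=h\cdot\bigl(\varpi^{-e\lambda}\gamma\,\varpi^{e\lambda}\bigr)^{-1}\cdot(\varpi'/\varpi)^{e\lambda}.
\end{equation}
Here $h$ is integral by Lemma \ref{lem:integral}, and $\varpi'/\varpi$ is a unit of $A^{\flat+}$ that reduces to $\zeta_\omega^{-1}$. It remains to show that $\varpi^{-e\lambda}\gamma\varpi^{e\lambda}$ is integral and reduces to $m_j$.

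By Lemma \ref{lem:parahoric}, $\gamma=m_j\bar n\delta$ with $\bar n\in\ov{\msf{N}}(\ov{k})$ and $\delta\equiv1\pmod a$. Since $a$ lies in the Jacobson radical of $A^{\flat+}$, the point $\delta$ factors through the big cell. So $\delta$ is a product of an element of $\msf{T}(A^{\flat+})$ congruent to $1$ and of elements $i_\beta(c)$ with $\beta\in\Phi$ and $c\in aA^{\flat+}$. Conjugation by $\varpi^{-e\lambda}$ fixes $m_j$ and the torus, and it sends
\[
i_\beta(c)\longmapsto i_\beta(\varpi^{-e\langle\beta,\lambda\rangle}c).
\]
For the root factors of $\delta$, the new coordinate is topologically nilpotent because $\langle\beta,\lambda\rangle<1/q$ by Lemma \ref{lem:average}. For the root factors of $\bar n$, it is topologically nilpotent because $\langle\beta,\lambda\rangle<0$. This proves the claim.
\end{proof}

\begin{cor}\label{cor:stable}
The affinoids $\cl{W}(0)$ and $\cl{U}(0)$ are stable under $G_{b,\mfr{f}}$.
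\end{cor}

\begin{proof}
Stability can be tested on geometric points, and these admit charts. For $\cl{W}(0)$ it follows from Proposition \ref{prop:key} and Lemma \ref{lem:integral}. The affinoid $\cl{U}(0)$ is the image of $\cl{W}(0)$.
\end{proof}

\subsection{The reduction}

Put $v_\alpha=\pi^{-r_\alpha}u_\alpha$. The formal scheme $\mfr{U}=\Spf O_{\breve{F}_e}\langle v_\alpha\mid\alpha\in\Phi_{\mu<0}\rangle$ has generic fiber $\cl{U}(0)_e$. We identify its special fiber with $\msf{U}$ through $\prod_\alpha i_\alpha(v_\alpha)$. The finite \'etale $\cl{G}(k)$-torsor $L\colon\msf{Y}\to\msf{U}$ lifts uniquely to a torsor $\mfr{W}\to\mfr{U}$. Then $\mfr{W}$ is smooth and affine over $O_{\breve{F}_e}$, and its special fiber is $\msf{Y}\cong\msf{W}(0)$.

\begin{thm}\label{thm:reduction}
There is an isomorphism $\cl{W}(0)_e\cong\mfr{W}_\eta$ over $\cl{U}(0)_e$. The action of $\cl{G}(k)\times G_{b,\mfr{f}}\times I_F$ extends to $\mfr{W}$, and on the special fiber it is given by
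\[
(g_0,j,\omega)\cdot h=g_0\,h\,m_j^{-1}\zeta_\omega^{-e\lambda}.
\]
\end{thm}

\begin{proof}
Let $y\in\cl{W}(0)_e(A,A^+)$ admit a chart, and let $v\in\mfr{U}(A^+)$ be its image. By Lemma \ref{lem:integral}, $h$ reduces to a point $\bar h(y)\in\msf{Y}(A^+/A^{\circ\circ})$ lying over the reduction of $v$. By Proposition \ref{prop:key} with $j=\omega=1$, this point does not depend on the chart. The pair $(A^+,A^{\circ\circ})$ is henselian, so $\bar h(y)$ lifts to a unique point of $\mfr{W}(A^+)$ over $v$.

This construction is functorial in $(A,A^+)$, and charts exist $v$-locally. So it defines a map of diamonds $\cl{W}(0)_e^\diamond\to\mfr{W}_\eta^\diamond$ over $\cl{U}(0)_e^\diamond$. The map is $\cl{G}(k)$-equivariant, since replacing $g$ by $gg_0^{-1}$ replaces $h$ by $g_0h$. It is thus an isomorphism of torsors. A rigid space and its diamond have the same finite \'etale covers \cite[Lemma 15.6]{Sch17}, which gives the first claim.

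Since $\mfr{W}$ is flat with reduced special fiber, $\cl{O}(\mfr{W})$ is the ring of power-bounded functions on $\mfr{W}_\eta$. So the group actions extend to $\mfr{W}$. Every $\ov{k}$-point of $\msf{Y}$ is the specialization $\bar h(y)$ of a $\bb{C}_p$-point $y$. Proposition \ref{prop:key} then gives the formula on $\ov{k}$-points, and this suffices because $\msf{Y}$ is reduced.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Contribution to the cohomology}\label{sec:coh}

In this section, we deduce Theorem \ref{thmB}. Cohomology has coefficients in $\Qla$ with $\ell\ne p$, and groups act on it by pushforward along their left actions. We write
\[
H=H^r_c(G,b,\mu)=\varinjlim_KH^r_c(\cl{M}_{G,b,\mu,K,\bb{C}_p}),\qquad H_1=H^{\cl{G}(1)}=H^r_c(\cl{M}_{1,\bb{C}_p}).
\]
Let $Z$ be the common center $Z_G(F)$ of $G(F)$ and $G_b(F)$, and let $Z^0=Z\cap J$. The diagonal copy of $Z$ acts trivially on the tower.

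\subsection{The representations}\label{ssec:reps}

Let $M$ be the centralizer of $\lambda$ in $G_{\breve{F}}$, with the $F$-structure defined by $w\sigma$. It is a subgroup of $G_b$, and $\Ad(p_w)$ embeds it in $G$. Let $S\subset M$ be an unramified maximal torus that is elliptic in $G$ and extends to a torus of $\cl{G}$, with special fiber $\msf{S}\subset\msf{M}$. Let $\theta$ be a depth-zero character of $S(F)$ whose reduction $\theta^0$ is in general position for $\msf{G}$. Put $\chi=\theta|_Z$. Let $\pi^0=\pm R_{\msf{S}}^{\msf{G}}\theta^0$ and $\rho^0=\pm R_{\msf{S}}^{\msf{M}}\theta^0$ be the associated irreducible representations of $\cl{G}(k)$ and $\msf{M}^\phi$. The representations
\[
\pi_{(S,\theta)}=\cInd_{Z\cl{G}(O_F)}^{G(F)}(\chi\otimes\pi^0),\qquad
\rho_{(S,\theta)}=\cInd_{ZJ}^{G_b(F)}(\chi\otimes\rho^0)
\]
are irreducible and supercuspidal \cite[Lemma 4.5.1]{DR09}.

\begin{lem}\label{lem:DLcoh}
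The $\rho^{0\vee}$-isotypic part $V_0$ of $H^r_c(\msf{W}(0))$ is isomorphic to $\pi^0\boxtimes\rho^{0\vee}$ and injects into $H^r(\msf{W}(0))$.
\end{lem}

\begin{proof}
Let $\msf{Y}_{\msf{M}}$ be a Deligne--Lusztig variety for $\msf{S}\subset\msf{M}$. Then $\msf{Y}_{\msf{G}}=\msf{W}(0)\times^{\msf{M}^\phi}\msf{Y}_{\msf{M}}$ is one for $\msf{S}\subset\msf{G}$ (see \cite[11.5]{DM91}). Since $\theta^0$ is nonsingular, the map $H^*_c\to H^*$ is bijective on the $\theta^0$-parts for both $\msf{Y}_{\msf{M}}$ and $\msf{Y}_{\msf{G}}$ \cite[Theorem 9.8]{DL76}. The $\theta^0$-part for $\msf{Y}_{\msf{M}}$ has $\rho^0$ as a direct summand. So the K\"unneth formula shows that
\[
H^*_c(\msf{W}(0))\otimes_{\msf{M}^\phi}\rho^0\longrightarrow H^*(\msf{W}(0))\otimes_{\msf{M}^\phi}\rho^0
\]
is bijective. As $\msf{W}(0)$ is smooth and affine of dimension $r$, both sides are concentrated in degree $r$. Their Euler characteristic is $R_{\msf{M}}^{\msf{G}}\rho^0=\pm R_{\msf{S}}^{\msf{G}}\theta^0$, so the term in degree $r$ is $\pi^0$.
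\end{proof}

\subsection{Nearby cycles}

For a smooth affine formal scheme $\mfr{X}$ over $O_{\bb{C}_p}$ of pure dimension, Mieda \cite[Corollary 2.7]{Mie16} constructs maps $H^r_c(\mfr{X}_s)\to H^r_c(\mfr{X}_\eta)$ and $H^r(\mfr{X}_\eta)\to H^r(\mfr{X}_s)$. They are natural for isomorphisms, and their composite through $H^r_c(\mfr{X}_\eta)\to H^r(\mfr{X}_\eta)$ is the map that forgets supports. Applying this to $\mfr{W}$ and to the open immersion $\cl{W}(0)\subset\cl{M}_1$, we obtain $\cl{G}(k)\times J\times I_F$-equivariant maps
\[
H^r_c(\msf{W}(0))\xrightarrow{\ s\ }H_1\xrightarrow{\ c\ }H^r(\msf{W}(0))
\]
whose composite forgets supports. The map $c$ kills every class coming from an open subspace disjoint from $\cl{W}(0)$. For $j\in G_b(F)\smallsetminus J$, the affinoid $j\cl{W}(0)$ lies over a different tube, so $c\circ j\circ s=0$.

Let $\ov{H}_1$ be the largest quotient of $H_1$ on which $Z\subset G_b(F)$ acts by $\chi^{-1}$.

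\begin{lem}\label{lem:inject}
Let $V\subset H^r_c(\msf{W}(0))$ be a $J$-stable subspace that injects into $H^r(\msf{W}(0))$ and on which $Z^0$ acts by $\chi^{-1}$. Then $s$ induces an injection $\cInd_{ZJ}^{G_b(F)}(\chi^{-1}\otimes V)\to\ov{H}_1$.
\end{lem}

\begin{proof}
Let $\pr$ be the projection of $H^r(\msf{W}(0))$ onto the part on which $Z^0$ acts by $\chi^{-1}$. For $v\in H_1$, put
\[
\tilde c(v)=\sum_{z\in Z/Z^0}\chi(z)\pr(c(zv)).
\]
This sum is finite. Indeed, $v$ comes from a quasicompact open subspace $\cl{V}$. The Kottwitz invariant $\cl{M}_1\to\pi_1(G)$ is locally constant, and $Z/Z^0$ translates it through an injection into $\pi_1(G)$. So $z\cl{V}$ meets $\cl{W}(0)$ for only finitely many classes $z$.

The map $\tilde c$ factors through $\ov{H}_1$. Suppose that $\sum_jj\,s(v_j)=0$ in $\ov{H}_1$, where $v_j\in V$ and $j$ runs over representatives of $G_b(F)/ZJ$. Applying $\tilde c\circ j^{-1}$ shows that $v_j$ maps to zero in $H^r(\msf{W}(0))$. Hence $v_j=0$.
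\end{proof}

\subsection{The Frobenius action}

Let $f=[E:F]$. Then $\sigma^f$ fixes $\mu$, and hence the class of $w$ in the Weyl group. By Lang's theorem for tori, this class has a $\sigma^f$-fixed lift, and any two lifts are $\sigma$-conjugate under $\cl{T}(O_{\breve{F}})$. Such a conjugation changes the objects in Theorem \ref{thmB} only by an isomorphism. We may therefore assume that $\sigma^f(w)=w$. We also choose the $i_\alpha$ so that $\sigma^f$ permutes them.

Now $b\in G(E)$, and $b_f=b\sigma(b)\cdots\sigma^{f-1}(b)$ lies in $G_b(F)$. The moduli problem of the tower is defined over $E$, which gives a naive action of $W_E$. The usual Weil descent datum \cite[(3.1.6)]{PR24} differs from the naive one by composing the quasi-isogeny with $b_f$. Thus an element of $W_E$ above $\sigma^{fn}$ acts on $H$ as $b_f^n$ times its naive action, and this action commutes with $G(F)\times G_b(F)$.

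Extend $\sigma^f$ to $\mfr{S}$ by $t\mapsto t$ and $u_\alpha\mapsto u_{\sigma^f\alpha}$, and to $\breve{F}_e$ by fixing $\pi^{1/e}$. It then fixes $X$, $b$ and $\lambda$. In a chart, the shtuka, its quasi-isogeny and the passage from $g$ to $h$ depend only on these data. So the naive action preserves $\cl{W}(0)$, and the map $y\mapsto\bar h(y)$ is compatible with the natural structure of $\msf{Y}\subset\msf{G}$ over the residue field of $E$. Let $\Fr$ be the geometric Frobenius of this structure, and let $\omega_0\in W_E$ be a geometric Frobenius element fixing $\pi^{1/e}$. We obtain
\begin{equation}\label{eq:Frob}
\omega_0\,s(v)=b_f^{-1}s(\Fr v)\qquad(v\in H^r_c(\msf{W}(0))).
\end{equation}

\subsection{The Galois representation}

The operator $\Fr$ commutes with $\cl{G}(k)$ and $Z^0$, and it normalizes the action of $\msf{M}^\phi$. So $V_i=\Fr^iV_0$ is an isotypic component for $\msf{M}^\phi$. Let $d\ge1$ be minimal with $V_d=V_0$.

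\begin{thm}\label{thm:coh}
There is a character $\xi$ of $W_{E_d}$ with
\begin{equation}\label{eq:xiI}
\xi(\omega)=\theta^0(\zeta_\omega^{e\lambda})^{-1}\qquad(\omega\in I_F)
\end{equation}
such that $\pi_{(S,\theta)}\boxtimes\rho_{(S,\theta)}^\vee\boxtimes\Ind_{W_{E_d}}^{W_E}\xi$ embeds in $H_{\chi\boxtimes\chi^{-1}}$.
\end{thm}

\begin{proof}
The components $V_0,\dots,V_{d-1}$ are distinct, and each injects into $H^r(\msf{W}(0))$ by Lemma \ref{lem:DLcoh}. So Lemma \ref{lem:inject} applies to their sum. Let $\Pi_i\subset\ov{H}_1$ be the $G_b(F)$-span of $s(V_i)$. Then the sum of $\Pi_0,\dots,\Pi_{d-1}$ is direct, and $\Pi_0\cong\pi^0\boxtimes\rho_{(S,\theta)}^\vee$ is irreducible under $\cl{G}(k)\times G_b(F)$.

By Theorem \ref{thm:reduction}, $\omega\in I_F$ acts on $V_0$ as the central element $\zeta_\omega^{e\lambda}$ of $\msf{M}^\phi$. So it acts on $V_0$, and hence on $\Pi_0$, by the scalar \eqref{eq:xiI}. By \eqref{eq:Frob}, $\omega_0\Pi_i=\Pi_{i+1}$. Schur's lemma now shows that $W_{E_d}$ acts on $\Pi_0$ by a character $\xi$, and
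\[
\pi^0\boxtimes\rho_{(S,\theta)}^\vee\boxtimes\Ind_{W_{E_d}}^{W_E}\xi\ \cong\bigoplus_{0\le i<d}\Pi_i\ \subset\ \ov{H}_1=(H_{\chi\boxtimes\chi^{-1}})^{\cl{G}(1)}.
\]
Frobenius reciprocity extends this inclusion to $\pi_{(S,\theta)}\boxtimes\rho_{(S,\theta)}^\vee\boxtimes\Ind\xi$. Since $\pi_{(S,\theta)}$ is irreducible, the kernel has the form $\pi_{(S,\theta)}\otimes V'$ for a subspace $V'$ of $\rho_{(S,\theta)}^\vee\boxtimes\Ind\xi$. The map is injective on $\pi^0\otimes V'$, so $V'=0$.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that $G$ is split. Then $d$ is the order of $w$ in the Weyl group, $\mu_d=\sum_{0\le i<d}w^i\mu$ is central, and $w^{-d}\Fr^d$ acts on $V_0$ by a scalar $\alpha_d$. We have
\begin{equation}\label{eq:xiF}
\xi(\omega_0^d)=\chi(\mu_d(-\pi))\,\alpha_d .
\end{equation}
\end{prop}

\begin{proof}
Here $f=1$, the reduction of $w$ lies in $\msf{G}^\phi$, and $\sigma$ acts on $\msf{M}^\phi$ as $\Ad(w^{-1})$. So $V_i=V_0$ if and only if $\Ad(w^i)$ fixes the class of $\rho^0$. This holds if $w^i\in\msf{T}$, since then $w^i\in\msf{M}^\phi$.

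Conversely, suppose that $\Ad(w^i)$ fixes the class of $\rho^0$. By the orthogonality relations \cite[Theorem 6.8]{DL76}, some $mw^i$ with $m\in\msf{M}^\phi$ fixes $(\msf{S},\theta^0)$. General position forces $mw^i\in\msf{S}$, so $w^i\in\msf{M}$. For a root $\alpha$ of $\msf{M}$ and $x\in\mfr{a}$, we have $\langle w\alpha,bx\rangle=\langle\alpha,x\rangle$ and $bx\in\mfr{a}$. Thus $w$ preserves the positive roots of $\msf{M}$, and $w^i\in\msf{T}$.

The element $b^d=\mu_d(-\pi)w^d$ acts on the apartment as a translation preserving $\mfr{a}$, so $\mu_d$ is central. The operator $w^{-d}\Fr^d$ commutes with $\cl{G}(k)\times\msf{M}^\phi$, so it is a scalar on $V_0$. By \eqref{eq:Frob}, $\omega_0^ds(v)=\mu_d(-\pi)^{-1}s(w^{-d}\Fr^dv)$. This gives \eqref{eq:xiF}, since $Z$ acts on $\ov{H}_1$ by $\chi^{-1}$.
\end{proof}

\end{document}
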